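\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\bf #1.}}{\hfill$\square$\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\Ws}{\mathcal{W}}
\newcommand{\Vs}{\mathcal{V}}
\newcommand{\Js}{\mathcal{J}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RW}{\mathit{RW}}

\begin{document}
\title{Transplantation of Local Nets and Geometric Modular Action\\ on Arbitrary Globally Hyperbolic Space--Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A free field in infinitely many dimensions is transplanted to an arbitrary globally hyperbolic space--time. The resulting net satisfies the condition of geometric modular action and the modular stability condition, and its state is cyclic for the algebras of arbitrarily small regions. Thus these conditions require neither a symmetry of the space--time nor a minimal length. On every closed Robertson--Walker space--time, a variant of the construction retains rotation covariance and localizes observables down to any prescribed scale. For connected wedges and conformal lifetime less than $\pi$, the latter is shown to be impossible.
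\end{abstract}

\section{Introduction}

A curved space--time without symmetries has no vacuum, so reference states must be singled out by other means. Buchholz and Summers \cite{BS} proposed to use modular theory for this purpose. The proposal was developed in \cite{BDFS} into two requirements, both recalled in Section~3. The Condition of Geometric Modular Action (CGMA) asks that the modular involutions of the algebras of certain regions, called wedges, permute these algebras. The Modular Stability Condition takes the place of positivity of the energy. Both can be stated on any space--time. Whether they can be satisfied there is another matter.

The standard examples live on Minkowski and de Sitter space \cite{BW,BB,BGL}. More recently, nets with geometrically acting modular objects have been constructed on many causal homogeneous spaces \cite{FNO,MN}. In all these cases the modular objects implement point symmetries. The work closest to ours is that of Buchholz, Mund and Summers \cite{BMS}, continued in \cite{BMS2}. They treat closed Robertson--Walker space--times whose conformal time ranges over an interval of length $\alpha\pi$, $\alpha\le1$. They transplant de Sitter nets along a bijection of wedges, a device related to algebraic holography \cite{Re}, and obtain both conditions. For $\alpha<1$ the modular group no longer acts by point transformations, but there is a price. Under mild assumptions, the algebras of double cones of radius less than $\frac\pi2(1-\alpha)$ are trivial, and for $\alpha<\frac12$ this applies to every double cone they consider. They expected extensions to other Robertson--Walker space--times, and suggested that the conditions may be relevant even when there is no symmetry at all.

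We remove both the restriction on the space--time and the minimal length. On \emph{every} globally hyperbolic space--time we construct wedges and a net which satisfy the two conditions and have the Reeh--Schlieder property for arbitrarily small regions (Theorem~\ref{main}). The modular symmetry group is the Lorentz group in infinitely many dimensions, and it acts transitively on the wedges. This construction disregards any isometries that may be present. For closed Robertson--Walker space--times of any lifetime we therefore give a second one (Theorem~\ref{rw}). It keeps the wedges and the $SO(4)$ covariance of \cite{BMS}, adds further wedges, and gives cyclic algebras for all double cones above an arbitrarily small prescribed radius. The added wedges are disconnected, and Theorem~\ref{nogo} shows that this cannot be avoided if $\alpha<1$.

The method of transplantation is that of \cite{BMS}. Two ingredients are new. First, the reference theory has enough spatial dimensions to reproduce the way in which a countable family of wedges cuts the space--time. Second, the modular group produces many further reference wedges, which in \cite{BMS} are the cause of the minimal length. We send these to thin regions, where they do not obstruct localization.

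Section~2 contains the geometry. In Section~3 we construct the reference theory and prove the three theorems. Section~4 discusses their scope, and a lemma on causal structure is proved in the Appendix.

\section{Geometric Considerations}

Let $M$ be a connected globally hyperbolic space--time of dimension at least two. By \cite{BeSa2} we may write $M=\RR\times\Sigma$, where the level sets $S_s\doteq\{t=s\}$ of the first coordinate are Cauchy surfaces and the curves $\RR\times\{x\}$ are timelike. Cauchy surfaces are always taken to be smooth and spacelike. They are then acausal, and the projection $\pr:M\to\Sigma$ maps them homeomorphically onto $\Sigma$. We write $J(Z)\doteq J^+(Z)\cup J^-(Z)$, and $O'\doteq M\setminus\overline{J(O)}$ for the causal complement of an open set $O$. We use standard causality theory \cite{ON}. In particular, $J^\pm(Z)$ is closed if $Z$ is compact or is a closed subset of a Cauchy surface, and $J(C)\cap S$ is compact for compact $C$ and any Cauchy surface $S$.

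Fix a smooth positive probability measure $\mu$ on $\Sigma$. A \emph{half} of $\Sigma$ is an open set $B$ which is the interior of its closure and satisfies $\mu(B)=\frac12$, $\mu(\partial B)=0$. Then $B'\doteq\Sigma\setminus\overline B$ is a half with the same boundary.

\begin{definition}\label{wedge}
A wedge is a region
\[
W(B,S)\doteq M\setminus J\big(S\setminus\pr^{-1}B\big),
\]
where $B$ is a half and $S$ a Cauchy surface. Its edge is $E\doteq S\cap\pr^{-1}(\partial B)$. A wedge $W$ is bounded if $t$ is bounded from above on $W\cup W'$. A set is small if its closure is compact and lies in a bounded wedge.
\end{definition}

So $W(B,S)$ is the domain of dependence of the part of $S$ over $B$. Like the wedges of de Sitter space, these regions admit no proper inclusions.

\begin{lemma}\label{basic}
(a) For $W=W(B,S)$ one has $W'=W(B',S)$, $\pr\,W=B$ and $W=\pr^{-1}(B)\setminus J(E)$. In particular, $W''=W$.\\
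(b) A wedge determines its half and its edge. If $W_1\subset W_2$, then $W_1=W_2$.
\end{lemma}

\begin{proof}
(a) Put $S_B\doteq S\cap\pr^{-1}B$. Then $S_B\subset W$ by acausality, and $\pr\,W=B$ since the fibres of $\pr$ are timelike. Every inextendible causal curve through $W$ meets $S_B$. Hence $\overline{J(W)}=\overline{J(S_B)}=J(\overline{S_B})$, which gives $W'$.

For any $y$ the set $J(y)\cap S$ is connected. Indeed, if $y\in J^+(S)$, it has the same projection as the path connected set $J^-(y)\cap J^+(S)$, and similarly if $y\in J^-(S)$. So for $y\notin J(E)$ it lies entirely over $B$ or entirely over $B'$, according to the position of $\pr\,y$. This proves the formula for $W$.

(b) If $W_1\subset W_2$, then $B_1\subset B_2$. The open set $B_2\setminus\overline{B_1}$ has measure zero, so $B_1=B_2$. Now $W_1$ is spacelike to $W_2'$, while $E_1\subset\overline{W_1}$ and $E_2\subset\overline{W_2'}$. So no point of $E_1$ is timelike to a point of $E_2$, and the two edges agree on each fibre of $\pr$. By (a), $W_1=W_2$.
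\end{proof}

The next lemma provides a supply of bounded wedges. It is proved in the Appendix.

\begin{lemma}\label{supply}
(a) Every point has a neighbourhood base consisting of intersections of two bounded wedges.\\
(b) If $C_1,C_2$ are spacelike separated small compact sets, there is a bounded wedge $W$ with $C_1\subset W$ and $C_2\subset W'$.\\
(c) For $a<b$ there is a half $B$ such that $W(B,S_s)$ and its causal complement lie in $\{a<t<b\}$ for all $s$ in some open interval.
\end{lemma}

We turn to the reference wedges. Let $\RR^\infty\doteq\bigcup_N\RR^N$ be the Euclidean space of finite sequences, and let $G_N\doteq SO(N,1)$, $N\ge2$, be the proper Lorentz group of $\RR^{1,N}$. Put $G\doteq\bigcup_NG_N$. For unit vectors $e^\pm\in\RR^\infty$ with $e^+\ne-e^-$ set
\[
V(e^+,e^-)\doteq\{(x_0,\mathbf x)\in\RR\times\RR^\infty\mid-e^-\!\cdot\mathbf x<x_0<e^+\!\cdot\mathbf x\}.
\]
The causal complement of this region is $V'=-V=V(-e^-,-e^+)$. Let $\Vs$ be the set of all these regions and $\Vs_N$ the subset with $e^\pm\in\RR^N$. The latter may be identified with the set of wedges of $N$--dimensional de Sitter space. The group $G_N$ acts transitively on $\Vs_N$, and $G$ on $\Vs$.

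Put $\|e\|_*\doteq\sum_kk|e_k|$. For $\psi\in\RR^\infty$ and $V=V(e^+,e^-)$ we write
\begin{equation}\label{prec}
\psi\prec V\quad\text{if}\quad e^+\!\cdot\psi>4\|e^+\|_*\ \text{ and }\ e^-\!\cdot\psi>4\|e^-\|_*.
\end{equation}
This says that $V$ contains a certain box around $(0,\psi)$. Clearly $\psi\prec V$ if and only if $-\psi\prec V'$.

Given a bijection $\Xi$ from reference wedges onto a family of wedges in $M$, we say that a Lorentz transformation $\gamma$ is \emph{induced} by a map $p:M\to M$ if $p(\Xi(V))=\Xi(\gamma V)$ for all $V$.

\begin{prop}\label{geom}
There are a family $\Ws$ of bounded wedges in $M$ and a bijection $\Xi:\Vs\to\Ws$ with the following properties.\\
(a) $\Xi(V')=\Xi(V)'$. The family $\Ws$ is a subbase for the topology of $M$, each small set lies in one of its members, and it separates any two spacelike separated small compact sets.\\
(b) For every nonempty open $O\subset M$ there is $\psi\in\RR^\infty$ such that $\psi\prec V$ whenever $O\subset\Xi(V)$.\\
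(c) Some elements of $G$ are not induced by any map of $M$ into itself.
\end{prop}

Property (b) is the one which will exclude a minimal length.

For the covariant version, let $\RW$ be $\mathcal I\times S^3$ with a metric $a(\tau)^2(d\tau^2-d\sigma^2)$. Here $d\sigma^2$ is the metric of the unit sphere $S^3\subset\RR^4$, with distance $d$, and $\mathcal I$ is any open interval. We take for $t$ a reparametrization of $\tau$ and for $\mu$ the normalized round measure. Let $n\in S^3$, $w\perp n$, $|w|<1$. The \emph{round wedge} $W_{n,w,\tau_0}$ is the wedge given by the hemisphere $\{x\cdot n>0\}$ and the surface $\tau=\tau_0+\arcsin(x\cdot w)$, provided this surface lies in $\RW$. Its complement is $W_{-n,w,\tau_0}$, and it determines its three parameters. If $\mathcal I=(-\alpha\frac\pi2,\alpha\frac\pi2)$, $\alpha\le1$, the round wedges with $\tau_0=0$ are exactly the wedges of \cite{BMS}. As in that paper, we consider the upright double cones
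\[
O_{\tau,y,\eps}\doteq\{(\tau',x)\mid|\tau'-\tau|+d(x,y)<\eps\},\qquad\eps<\tfrac\pi2,\quad\tau\pm\eps\in\mathcal I.
\]

\begin{prop}\label{geomrw}
Let $0<\eps_0<\frac\pi2$. There are an integer $N$, an embedding $SO(4)\subset G_N$, a family $\Ws$ of wedges in $\RW$ containing all round ones, and a bijection $\Xi:\Vs_N\to\Ws$ with the following properties.\\
(a) $\Xi$ commutes with causal complements and with $SO(4)$. The family $\Ws$ is a subbase and separates spacelike separated upright double cones.\\
(b) For every $O=O_{\tau,y,\eps}$ with $\eps\ge\eps_0$ there is $\psi\in\RR^N$ such that $\psi\prec V$ whenever $O\subset\Xi(V)$.\\
(c) Some elements of $G_N$ are not induced by any bijection of $\RW$.
\end{prop}

The rest of this section consists of the two proofs. They are independent of each other, and Section~3 uses only the statements.

\begin{proof}[Proof of Proposition \ref{geom}]
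\emph{Step 1: a countable family of wedges.} Let $O_1,O_2,\dots$ be a base of nonempty relatively compact open sets, and let $\mathcal K$ be the countable set of finite unions of their closures. By Lemma~\ref{supply} there is a countable family of bounded wedges which is a subbase, has a member containing any given small element of $\mathcal K$, and separates all spacelike separated pairs of small elements of $\mathcal K$. Every small compact set can be enlarged to a small element of $\mathcal K$. For a spacelike separated pair this can be done so that the pair stays spacelike separated, because the causal relation is closed. Hence the family has the properties required of $\Ws$ in (a).

Close the family under complements and list its distinct pairs as $\{W_k,W_k'\}$, $k\ge1$. Put $\sigma_{mk}=1$ if $O_m\subset W_k$, $\sigma_{mk}=-1$ if $O_m\subset W_k'$, and $\sigma_{mk}=0$ otherwise. Denote the standard basis vectors of $\RR^\infty$ by $g_1,f_1,g_2,f_2,\dots$, in this order. With $\kappa_m\doteq2^{-m}/(2m)$ define
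\[
c_k\doteq\kappa_kg_k+\sum_{m\le k}\kappa_m\sigma_{mk}f_m,\qquad
\phi_m\doteq f_m+\sum_{k<m}\sigma_{mk}g_k.
\]
Then
\begin{equation}\label{pair}
|c_k|\le\|c_k\|_*\le1,\qquad c_k\cdot\phi_m=\sigma_{mk}\,\kappa_{\min(m,k)}.
\end{equation}
Let $V_k\doteq V(c_k/|c_k|,c_k/|c_k|)$. The pairs $\{V_k,V_k'\}$ are distinct, since $g_k$ occurs in $c_k$ only. We set $\Xi(V_k)\doteq W_k$ and $\Xi(V_k')\doteq W_k'$.

\emph{Step 2: the remaining reference wedges.} List all pairs $(N_j,\eta_j)$ with $N_j\ge2$ and $\eta_j\in\mathbb Q^{N_j}$, and put
\[
\Cs_j\doteq\{V\in\Vs_{N_j}\mid\eta_j\prec V\}.
\]
These sets cover $\Vs$, because $e^++e^-$ has positive scalar product with both $e^+$ and $e^-$. Choose $a_1<b_1<a_2<b_2<\dots$, tending to infinity, such that
\begin{equation}\label{late}
t<a_j\quad\text{on}\quad O_m\cup W_m\cup W_m'\quad\text{for all }m\le N_j.
\end{equation}
Call $\{a_j<t<b_j\}$ the $j$th slab. Let $B_j$ be the half and $I_j$ the interval provided for it by Lemma~\ref{supply}(c).

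Consider a pair $\{V,V'\}$ not used in Step~1, and let $j$ be the least index such that $\Cs_j$ contains one of its members, say $V$. Assign to the pair a number $s\in I_j$ and put
\[
\Xi(V)\doteq W(B_j,S_s),\qquad\Xi(V')\doteq W(B_j',S_s).
\]
Since $\Vs$ has the cardinality of the continuum, we can give different numbers to different pairs, and we can avoid the countably many values which would reproduce a wedge of Step~1. By Lemma~\ref{basic}, $\Xi$ is injective and commutes with complements. Taking for $\Ws$ its range, we have (a).

\emph{Step 3: localization.} It suffices to prove (b) for $O=O_m$. Put $\zeta_m\doteq\eta_j$ if $O_m$ lies in the $j$th slab and over $B_j$, put $\zeta_m\doteq-\eta_j$ if it lies in that slab and over $B_j'$, and put $\zeta_m\doteq0$ if there is no such $j$. Define
\[
\psi\doteq\zeta_m+L\phi_m,\qquad\text{where }L\kappa_m>4+|\zeta_m|.
\]
If $O_m$ lies in $W_k$ or in $W_k'$, then \eqref{pair} gives
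\[
\sigma_{mk}\,c_k\cdot\psi\ge L\kappa_m-|\zeta_m|>4\ge4\|c_k\|_*.
\]
So $\psi\prec V_k$, respectively $\psi\prec V_k'$.

Suppose next that $O_m\subset\Xi(V)$, where $V$ was treated in Step~2 with index $j$. Then $V\in\Vs_{N_j}$, and $\zeta_m\prec V$ by the choice of $\zeta_m$. As $O_m$ lies in the $j$th slab, \eqref{late} implies $m>N_j$ and $\sigma_{mk}=0$ for $k\le N_j$. Thus $\phi_m$ is orthogonal to $\RR^{N_j}$, and $\psi\prec V$ also in this case.

\emph{Step 4: point transformations.} Take different $X,Y\in\Vs_N$ whose images intersect. Then $Y\ne X'$ as well, so one of the two lightlike normals of $Y$ has a nonzero component $z$ orthogonal to the timelike plane spanned by the normals of $X$. For $n>N$ let $\gamma_\theta$, $0<\theta<\frac\pi2$, be the rotation in the plane of $z$ and the $n$th basis vector. It fixes $X$, and the $\gamma_\theta Y$ are distinct elements of $\Vs\setminus\Vs_{n-1}$. All but countably many of them are treated in Step~2, with indices $j$ such that $N_j\ge n$. For large $n$ these slabs lie later than the bounded wedge $\Xi(X)$. Then $\Xi(\gamma_\theta X)$ and $\Xi(\gamma_\theta Y)$ are disjoint. But a map inducing $\gamma_\theta$ would send a common point of $\Xi(X)$ and $\Xi(Y)$ into both.
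\end{proof}

\begin{proof}[Proof of Proposition \ref{geomrw}]
\emph{Step 1: the reference space.} Let $\beta_y\subset S^3$ be the open ball of radius $\eps_0$ about $y$. Choose smooth functions $\varphi_y\ge0$ of integral one, supported in $\beta_y$ and obtained from each other by rotations. Let $\Pi$ be the projection in the real space $L^2(\mu)$ onto the spherical harmonics of degrees $1,\dots,\ell$. We fix $\ell\ge2$ so large that $\|\varphi_y-1-\Pi\varphi_y\|\le\frac12$, and we identify the range of $\Pi$ isometrically with $\RR^N$. This embeds $SO(4)$ into $SO(N)\subset G_N$.

Each element of $\Vs_N$ has a unique description $V[c,v]$, with $c,v\in\RR^N$, $\|c\|=1$, $v\perp c$ and
\[
e^\pm=(c\pm v)\,(1+\|v\|^2)^{-1/2}.
\]
Its complement is $V[-c,v]$.

\emph{Step 2: round wedges.} Let $h_n(x)\doteq\mathrm{sgn}(x\cdot n)$. We put $\Xi(V[c,v])\doteq W_{n,w,\tau_0}$ for
\[
c=\frac{\Pi h_n}{\|\Pi h_n\|},\qquad v(x)=\delta\Big(x\cdot w+\arctan(\tau_0)\big((x\cdot n)^2-\tfrac14\big)\Big).
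\]
Here $\delta>0$ is fixed so small that always $\|v\|\le1$ and $\|v\|\,\|\Pi\varphi_y\|\le\frac14$. The function $c$ is odd and depends only on $x\cdot n$, so $v\perp c$. The part of degree one of $c$ is a positive multiple of $x\cdot n$, so $(c,v)$ determines $(n,w,\tau_0)$. The assignment commutes with rotations and complements.

Suppose that $W_{n,w,\tau_0}\supset O_{\tau,y,\eps}$ with $\eps\ge\eps_0$. Then $h_n=1$ on $\beta_y$. Since $h_n$ has mean zero and norm one,
\[
\langle c,\Pi\varphi_y\rangle\ge\langle h_n,\Pi\varphi_y\rangle\ge\langle h_n,\varphi_y-1\rangle-\tfrac12=\tfrac12.
\]
Hence $\langle e^\pm,\Pi\varphi_y\rangle>\frac16$. As $\|e^\pm\|_*\le N^2$, the vector $\psi\doteq24N^2\,\Pi\varphi_y$ satisfies $\psi\prec V[c,v]$. To obtain (b), it is therefore enough to extend $\Xi$ by wedges whose halves contain no ball $\beta_y$.

\emph{Step 3: the remaining reference wedges.} The group $\widetilde K\doteq SO(4)\times\mathbb Z_2$, with $\mathbb Z_2$ acting by complementation, permutes the unused elements of $\Vs_N$. Label the orbits injectively by numbers in a compact subinterval of $\mathcal I$, and pick a representative $V=V[c,v]$ of each.

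The function $c$ is a nonconstant polynomial on $S^3$. So its level sets are null sets and its regular points are dense. The function $F(x)\doteq\mu\{c<c(x)\}$ is a continuous, strictly increasing function of $c(x)$, and it maps $\mu$ to Lebesgue measure on $[0,1]$. Choose a finite set $X$ of regular points of $c$ such that every polynomial of degree at most $2\ell$ which vanishes on $X$ vanishes on $S^3$. Divide $[0,1]$ into an even number of intervals shorter than $\mu(\beta_y)$, symmetrically about $\frac12$ and with $F(X)$ among the division points. Let $B$ be the interior of the preimage under $F$ of the first, third, fifth, \dots\ closed interval.

By the symmetry of the division, $B$ is a half, and replacing $c$ by $-c$ turns it into $B'$. Connected subsets of $B$ or $B'$ have measure less than $\mu(\beta_y)$, so neither half contains a ball $\beta_y$. Moreover $X\subset\partial B$, and $c$ takes only finitely many values on $\partial B$. For small $\eta>0$ the value of $c^2+\eta v$ at a point of $\partial B$ therefore determines the values of both $c^2$ and $v$ at that point. Let $S$ be the graph
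\[
\tau=\tau_1+\lambda\,(c^2+\eta v).
\]
We take $\lambda>0$ so small that $S$ is a Cauchy surface in $\RW$, where $\tau_1$ is adjusted so that the minimum of $\tau$ over $\partial B$ is the label of the orbit. Put $W\doteq W(B,S)$.

We claim that $V$ and $W$ have the same stabilizer in $\widetilde K$. If a rotation $\rho$ maps $V$ to $V$ or to $V'$, it fixes $v$ and maps $c$ to $c$ or to $-c$. It then preserves $S$ and maps $W$ to $W$ or to $W'$, respectively. Conversely, if $\rho W\in\{W,W'\}$, then $\rho$ preserves the edge by Lemma~\ref{basic}. So $c^2\circ\rho=c^2$ and $v\circ\rho=v$ on $X$, and hence everywhere. By analyticity $c\circ\rho=\pm c$, so that $\rho V\in\{V,V'\}$. This proves the claim.

Consequently $\Xi(V)\doteq W$ extends equivariantly and injectively to the orbit. Different orbits have different images because of the labels, and none of the new wedges is round. Let $\Ws$ be the range of $\Xi$.

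\emph{Step 4: separation and point transformations.} One has
\[
W_{n,0,\tau_0}=\{(\tau,x)\mid|\tau-\tau_0|<\arcsin(x\cdot n)\}.
\]
Intersections of four such wedges give the domains of dependence of arbitrarily small simplices, so $\Ws$ is a subbase. If two cones $O_{\tau_i,y_i,\eps_i}$ are spacelike separated, then $d(y_1,y_2)\ge|\tau_1-\tau_2|+\eps_1+\eps_2$. We can choose $\tau_0$ between $\tau_1$ and $\tau_2$ such that both numbers $r_i\doteq|\tau_i-\tau_0|+\eps_i$ are at most $\frac\pi2$. The open balls of radius $r_i$ about $y_i$ are disjoint and lie in opposite hemispheres. The corresponding wedges at time $\tau_0$ separate the cones.

Finally, a bijection which induces an element of $G_N$ permutes a subbase, so it is a homeomorphism. Round wedges are connected, while those of Step~3, which include the images of all $V[c,v]$ with $\|v\|>1$, are not. Since $G_N$ is transitive on $\Vs_N$, (c) follows.
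\end{proof}

\section{Transplantation of Nets and States}

We first state the two conditions of \cite{BDFS}, in the form used in \cite{BMS}. Let $\{\Rs(W)\}_{W\in\Ws}$ be a family of von Neumann algebras on a Hilbert space, and let $\Omega$ be a unit vector. The modular objects of $(\Rs(W),\Omega)$ are denoted by $J_W$ and $\Delta_W$.

\begin{definition}[CGMA]
(i) The map $W\mapsto\Rs(W)$ is injective, and $\Rs(W_1)\subset\Rs(W_2)$ if and only if $W_1\subset W_2$. (ii) Every $\Rs(W)$ has $\Omega$ as a cyclic and separating vector. (iii) Conjugation by any $J_W$ permutes the algebras of the family.
\end{definition}

\begin{definition}[Modular Stability Condition]
All unitaries $\Delta_W^{is}$, $s\in\RR$, $W\in\Ws$, belong to the group $\Js$ generated by the involutions $J_W$.
\end{definition}

Wedge duality means $\Rs(W')=\Rs(W)'$. To an open set $O$ contained in some wedge we attach, as in \cite{BMS}, the algebra
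\begin{equation}\label{local}
\Rs(O)\doteq\bigcap_{W\in\Ws,\ W\supset O}\Rs(W).
\end{equation}

Our reference theory is a massless scalar field in infinitely many dimensions. Representing an inductive limit group by means of a product measure is a familiar device, {\it cf.}\ \cite{Ol}. The measure is chosen here so as to give good localization.

Fix a real even $\chi\in C_c^\infty(-1,1)$ of $L^2$--norm one, and put $\chi_k(x)\doteq k^{-1/2}\chi(x/k)$. The unitary Fourier transforms $\hat\chi_k$ are real, even and almost everywhere nonzero. Let $\nu$ be the product of the probability measures $\hat\chi_k(p_k)^2dp_k$, $k\ge1$, and let $\hf\doteq L^2(\nu)$. Since
\[
\int\sum_kp_k^2\,d\nu=\|\chi'\|^2\sum_kk^{-2}<\infty,
\]
the energy $|p|\doteq(\sum_kp_k^2)^{1/2}$ is finite almost everywhere.

For $N\ge2$ write $p=(\mathbf p,q)$ with $\mathbf p\in\RR^N$, and let $\nu_N$ be the distribution of $q$. Multiplication by $|p|^{1/2}\prod_{k\le N}\hat\chi_k(p_k)$ is a unitary
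\begin{equation}\label{dirint}
T_N:\hf\longrightarrow L^2\big(|p|^{-1}d^N\mathbf p\,d\nu_N(q)\big)=\int^\oplus\hf_{N,|q|}\,d\nu_N(q),
\end{equation}
where $\hf_{N,m}$ is the one--particle space of the scalar field of mass $m>0$ on $\RR^{1,N}$. Regard the elements of the right--hand side as functions of $P=(|p|,p)$. Translations $a\in\RR^{1,N}$ act on them by multiplication with $e^{iaP}$. An element $\gamma\in G_N$ sends $f(P)$ to $f(\gamma^{-1}P)$ if it is orthochronous, and to $\overline{f(-\gamma^{-1}P)}$ otherwise. This is the usual action in each fibre, combined with $q\mapsto-q$ in the second case. Now $T_{N+1}=\hat\chi_{N+1}(p_{N+1})\,T_N$, and the extra factor is real, even and unaffected by $G_N$. So these actions are compatible. They define a faithful (anti)unitary representation $u$ on $\hf$ of $G$ and of the translations by finite sequences, which is strongly continuous in each finite dimension.

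We apply modular localization \cite{BGL}. For $V\in\Vs$ let $j_V\in G$ be the reflection about its edge and $\lambda_V(s)$ its group of boosts. Put $\delta_V^{is}\doteq u(\lambda_V(-2\pi s))$, and let $H(V)$ be the real space of fixed points of $u(j_V)\delta_V^{1/2}$. For a real subspace $K\subset\hf$ let $\mathcal M(K)$ be the von Neumann algebra generated by the corresponding Weyl operators on the Fock space over $\hf$. We denote the Fock vacuum by $\Omega$ and the second quantization of $u$ by $U$, and we put $\mathcal M(V)\doteq\mathcal M(H(V))$. The following facts are standard \cite{Ar,EO,BGL}.
\begin{itemize}
\item $\Omega$ is cyclic for $\mathcal M(K)$ if $K+iK$ is dense in $\hf$.
\item $\Omega$ is cyclic and separating for $\mathcal M(V)$, with modular involution $U(j_V)$ and modular group $U(\lambda_V(-2\pi s))$.
\item $\mathcal M(V')=\mathcal M(V)'$, and $U(\gamma)\mathcal M(V)U(\gamma)^{-1}=\mathcal M(\gamma V)$ for $\gamma\in G$.
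\end{itemize}

\begin{lemma}\label{ref}
(a) The involutions $U(j_V)$, $V\in\Vs_N$, generate $U(G_N)$.\\
(b) If $\mathcal M(V_1)\subset\mathcal M(V_2)$, then $V_1=V_2$.\\
(c) For every $\psi\in\RR^\infty$, the vector $\Omega$ is cyclic for $\bigcap_{V:\,\psi\prec V}\mathcal M(V)$.
\end{lemma}

\begin{proof}
(a) The even products of the $j_V$ form a nontrivial normal subgroup of the simple group $SO_0(N,1)$, and $j_V$ lies in the other component of $G_N$.

For (b) and (c) we use the Bisognano--Wichmann property of the massive free field \cite{BW,BGL}. Let $f$ be a real distribution with compact support in $V\cap\RR^{1,N}$, $V\in\Vs_N$, and let $\tilde f$ be its Fourier transform on the mass shell. If $\tilde f$ is normalizable, it lies in the wedge subspace of $\hf_{N,m}$. Since $\delta_V$ is decomposable in \eqref{dirint}, it follows that
\begin{equation}\label{bw}
T_N^{-1}\big(h(|q|)\,\tilde f\,\big)\in H(V)
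\end{equation}
for every real function $h$ for which this vector is square integrable.

(b) Let $V_1\ne V_2$ belong to $\Vs_N$. A combination with positive coefficients of the two lightlike functionals defining $V_1$ is never lightlike, so $V_1\not\subset\overline{V_2}$. Hence there are open sets $D_1\subset V_1$ and $D_2\subset V_2'$ in $\RR^{1,N}$ which are timelike to each other. If $\mathcal M(V_1)\subset\mathcal M(V_2)$, the vectors \eqref{bw} for test functions in $D_1$ and in $D_2$ are symplectically orthogonal, for all bounded $h$ of compact support in $(0,\infty)$. Then, for some $m>0$, the commutator function of mass $m$ vanishes on an open set of timelike vectors. This is impossible, since inside the light cone it is a nonzero multiple of a power of the proper time times a Bessel function.

(c) The function $\xi(p)\doteq|p|^{-1/2}$ belongs to $\hf$, because $|p|^{-1}\le(p_1^2+p_2^2)^{-1/2}$ and the densities $\hat\chi_k^2$ are bounded. Let $K$ be the real span of the vectors $u(a)\xi$, where $a$ runs through the finite sequences with $|a_0|<1$ and $|a_k-\psi_k|<1$ for $k\ge1$.

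Given such an $a$ and $V$ with $\psi\prec V$, choose $N$ so that $a\in\RR^{1,N}$, $\psi\in\RR^N$ and $V\in\Vs_N$. Up to a real constant, $T_Nu(a)\xi$ is the Fourier transform of
\[
\delta(x_0-a_0)\prod_{k\le N}\chi_k(x_k-a_k).
\]
On the support of this distribution $|x_k-\psi_k|\le2k$, so \eqref{prec} gives $e^\pm\!\cdot\mathbf x>2\|e^\pm\|_*\ge2>|x_0|$. Thus the support lies in $V$, and $K\subset H(V)$ by \eqref{bw}.

It remains to show that $K+iK$ is dense. Let $\zeta\perp K$. For every large $N$ the function
\[
\RR^{1,N}\ni a\longmapsto\langle\zeta,u(a)\xi\rangle=\int\overline\zeta\,\xi\,e^{iaP}d\nu
\]
vanishes on an open set. As $|p|\ge|\mathbf p|$, it is the continuous boundary value of a function analytic in the forward tube, so it vanishes identically. Setting $a_0=0$, we see that all finite--dimensional marginals of the complex measure $\overline\zeta\xi\,d\nu$ vanish. Hence this measure is zero, and $\zeta=0$ because $\xi>0$.
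\end{proof}

We now transplant this theory. With either of the bijections of Section~2 we put
\begin{equation}\label{trans}
\Rs(W)\doteq\mathcal M\big(\Xi^{-1}(W)\big),\qquad W\in\Ws,
\end{equation}
and we keep the vector $\Omega$.

\begin{theorem}\label{main}
Let $M$ be any connected globally hyperbolic space--time of dimension at least two. There is a family $\Ws$ of causally closed open regions which is stable under causal complements, separates spacelike separated points and is a subbase for the topology of $M$, and there is a net $\{\Rs(W)\}_{W\in\Ws}$ on a separable Hilbert space with a vector $\Omega$, such that the following hold.\\
(a) The CGMA, the Modular Stability Condition and wedge duality are satisfied.\\
(b) The group $\Js$ is isomorphic to $\bigcup_NSO(N,1)$ and acts transitively on the wedge algebras. Some of its elements do not implement point transformations of $M$.\\
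(c) The small open sets form a base of $M$, and $\Omega$ is cyclic and separating for $\Rs(O)$ for every nonempty small open set $O$. The algebras of two such sets commute if their closures are spacelike separated.
\end{theorem}

\begin{proof}
Take $\Ws$ and $\Xi$ from Proposition~\ref{geom} and define the net by \eqref{trans}. By Lemmas~\ref{basic}(b) and~\ref{ref}(b), there are no inclusions between different wedges or between their algebras. This gives part (i) of the CGMA. Parts (ii) and (iii) are properties of the set of algebras $\mathcal M(V)$, which has not been changed. By Lemma~\ref{ref}(a) we have $\Js=U(G)$, and this group contains the modular unitaries. Wedge duality follows from $\Xi(V')=\Xi(V)'$. Statement (b) follows from the transitivity of $G$ and Proposition~\ref{geom}(c).

Points are small by Lemma~\ref{supply}(a), so the small open sets form a base. If $O$ is such a set, choose $\psi$ as in Proposition~\ref{geom}(b). Then $\Rs(O)\supset\bigcap_{\psi\prec V}\mathcal M(V)$, so $\Omega$ is cyclic for $\Rs(O)$ by Lemma~\ref{ref}(c). It is separating because $\Rs(O)$ lies in a wedge algebra. Locality follows from Proposition~\ref{geom}(a) and wedge duality.
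\end{proof}

In particular, $\Omega$ is cyclic for $\Rs(W_1)\cap\dots\cap\Rs(W_n)$ whenever these wedges have a common point. In the examples of \cite{BMS} with $\alpha<1$ this fails already for two wedges.

\begin{theorem}\label{rw}
Let $\RW$ be a closed Robertson--Walker space--time with arbitrary scale factor, and let $0<\eps_0<\frac\pi2$. There is an $SO(4)$--invariant family $\Ws$, which contains all round wedges and has the properties listed in Theorem~\ref{main}, and there is a net on it with a vector $\Omega$, such that the following hold.\\
(a) The CGMA, the Modular Stability Condition and wedge duality are satisfied.\\
(b) The group $\Js$ is a continuous (anti)unitary representation of $SO(N,1)$ for some $N$, and it acts transitively on the wedge algebras. A subgroup implements the isometry group $SO(4)$ of $\RW$, while other elements implement no bijection of $\RW$.\\
(c) The algebras of upright double cones form a local net, and $\Omega$ is cyclic for $\Rs(O_{\tau,y,\eps})$ whenever $\eps\ge\eps_0$.
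\end{theorem}

\begin{proof}
Repeat the preceding proof with Proposition~\ref{geomrw}, $\Vs_N$ and $G_N$. Since $\Xi$ intertwines the rotations, $U(\rho)\Rs(W)U(\rho)^{-1}=\Rs(\rho W)$ for $\rho\in SO(4)\subset G_N$.
\end{proof}

Thus the threshold $\frac\pi2(1-\alpha)$ of \cite{BMS} can be replaced by any positive number, and the restriction $\alpha\le1$ can be dropped. It is natural to ask whether a better choice of net on the original wedges would have achieved the same. The answer is negative, whether or not the net is obtained by transplantation.

\begin{theorem}\label{nogo}
Let $\mathcal I=(-\alpha\frac\pi2,\alpha\frac\pi2)$ with $\alpha<1$. Let $\Ws$ be a family of connected wedges in $\RW$ which is stable under $SO(4)$ and complements and contains the wedges $W_{n,0,0}$, for instance the family of \cite{BMS}. Suppose that a net on $\Ws$ satisfies the CGMA, the Modular Stability Condition and wedge duality, and is covariant under a unitary representation of $SO(4)$ fixing $\Omega$. Then $\Omega$ is not cyclic for $\Rs(O_{0,y,\eps})$ if $\eps\le\frac\pi4(1-\alpha)$.
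\end{theorem}

\begin{proof}
Let $X$ and $Y$ be the wedges $W_{n,0,0}$ over $\{x_1>0\}$ and $\{x_2>0\}$, respectively. By the two modular conditions there are wedges $Y_s\in\Ws$ with
\[
\Delta_X^{is}\,\Rs(Y)\,\Delta_X^{-is}=\Rs(Y_s),\qquad s\in\RR.
\]
The rotations fixing the first axis preserve $\Rs(X)$ and $\Omega$, so they commute with $\Delta_X$. Hence $Y_s$, like $Y$, is invariant under the rotations of the $3$--$4$ plane and is mapped to its complement by $\rho\doteq\mathrm{diag}(1,-1,-1,1)$. If $x_2=0$, then $\rho x$ is obtained from $x$ by a rotation of the $3$--$4$ plane. Therefore the half of $Y_s$ cannot meet $\{x_2=0\}$. Being connected, it is one of the hemispheres $\{\pm x_2>0\}$.

Put $\theta\doteq\frac\pi4(1-\alpha)$. By covariance we may assume $y=(\sin\theta,\cos\theta,0,0)$. The cone $O\doteq O_{0,y,\eps}$ then lies in $X$. The distance of $y$ from $\{x_2=0\}$ is $\theta+\alpha\frac\pi2$, and $|\tau|<\alpha\frac\pi2$ on every edge. So by Lemma~\ref{basic}(a), $O$ also lies in every wedge over $\{x_2>0\}$. With $\mathcal N\doteq\Rs(O)$, the real line is therefore the union of the two closed sets
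\[
\{s\mid\mathcal N\subset\Rs(Y_s)\}\quad\text{and}\quad\{s\mid\mathcal N\subset\Rs(Y_s)'\}.
\]

Assume that $\Omega$ is cyclic for $\mathcal N$. If some $s$ belonged to both sets, $\mathcal N$ would be a maximal abelian algebra in the centre of $\Rs(Y_s)$. This would give $\Rs(Y_s)=\Rs(Y_s')$, contrary to the CGMA. As $0$ belongs to the first set, that set is all of $\RR$. Thus
\[
\bigvee_s\Delta_X^{-is}\,\mathcal N\,\Delta_X^{is}\subset\Rs(Y).
\]
The left--hand side is a subalgebra of $\Rs(X)$ which is invariant under the modular group and has $\Omega$ as a cyclic vector. By Takesaki's theorem \cite{Ta} it equals $\Rs(X)$. So $\Rs(X)\subset\Rs(Y)$, which contradicts the CGMA.
\end{proof}

\section{Concluding Remarks}

The CGMA and the Modular Stability Condition can be satisfied on every globally hyperbolic space--time, together with locality, the Reeh--Schlieder property and a transitive modular symmetry group. In particular they can be satisfied when the conformal group is trivial, which is the situation envisaged at the end of \cite{BMS}. Theorems~\ref{rw} and~\ref{nogo} show moreover that the size of the minimal length found there is tied to the choice of wedges, rather than to the space--time. Theorem~\ref{nogo} also bears on a question raised in that paper about free fields. For $\alpha<1$, no rotation invariant state with wedge duality and the Reeh--Schlieder property satisfies both conditions on the original wedges.

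The limits of these results should be stated. Our families have the properties of wedges which are listed in \cite[Lemma~2.1]{BMS}, except that the family of Theorem~\ref{main} need not be invariant under isometries, should $M$ have any. They depend on choices, and the maps $\Xi$ are not claimed to be continuous. The wedges are in general not contractible. That further requirement was imposed in \cite{BDFS} with a view to modular actions by point transformations. We do not claim that the wedge algebras are generated by the algebras \eqref{local}, or that the nets obey a field equation. The examples therefore also show that the two conditions, taken with freely chosen wedges, place no restriction on the geometry. Their power to select states must come from the choice of wedges or from additional assumptions.

Two questions remain open here. One is whether, for $\alpha<1$, rotation covariance is compatible with cyclicity at all scales when disconnected wedges are allowed. The other is whether the constant $\frac\pi4(1-\alpha)$ in Theorem~\ref{nogo} can be raised to the value $\frac\pi2(1-\alpha)$ attained in \cite{BMS}.

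\appendix
\section{Appendix}

We prove Lemma~\ref{supply} with the help of two auxiliary statements.

\begin{lemma}\label{halves}
Let $A_+,A_-\subset\Sigma$ be disjoint compact sets of measure less than $\frac12$, and let $X$ be a closed discrete set disjoint from both. Then there is a half $B$ with $A_+\subset B$, $A_-\subset B'$ and $X\subset\partial B$.
\end{lemma}

\begin{proof}
Choose relatively compact open sets $U_\pm\supset A_\pm$ with smooth boundary and measure less than $\frac12$, whose closures are disjoint from each other and from $X$. For each $x\in X$ choose a closed coordinate ball with $x$ on its boundary. We arrange that these balls form a locally finite disjoint family avoiding $\overline{U_\pm}$, and that their union $D$ satisfies $r\doteq\frac12-\mu(U_+)-\mu(D)>0$.

The open set $\Sigma\setminus(\overline{U_+}\cup\overline{U_-}\cup D)$ has measure greater than $r$. By Vitali's covering theorem it contains finitely many disjoint closed coordinate balls of total measure greater than $r$. Shrink them until the total is $r$. The union of $U_+$ and the interiors of all the balls is the required half.
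\end{proof}

\begin{lemma}\label{dense}
Let $S$ be a Cauchy surface on which $t<T$, and let $A\subset S$. If $I^-(y)\cap S\not\subset A$ for every $y\in S_T$, there is a closed discrete set $X\subset S\setminus A$ with $\{t\ge T\}\subset I^+(X)$.
\end{lemma}

\begin{proof}
Write $S_T$ as a locally finite union of compact sets $Y_n$. Each $Y_n$ is covered by the chronological futures of finitely many points of $(S\setminus A)\cap I^-(Y_n)$. Let $X$ consist of all these points. For compact $C\subset S$, the compact set $J^+(C)\cap S_T$ meets only finitely many $Y_n$. Hence $X\cap C$ is finite.
\end{proof}

By Lemma~\ref{basic}(a), a wedge whose edge contains such a set $X$ lies, together with its complement, in $\{t<T\}$.

\begin{proof}[Proof of Lemma \ref{supply}]
(a) Let $S$ be the level set of $t$ through the given point $y$. The two lemmas, with $A=\{y\}$, $A_+=\{\pr\,y\}$ and $A_-=\emptyset$, yield a bounded wedge $W(B,S)$ containing $y$. Take a small coordinate ball $Q$ about $\pr\,y$ with $\overline Q\subset B$, and a ball $\tilde Q$ of the same measure whose closure lies in $B'$. Let $\tilde B$ be the union of $Q$ and the part of $B'$ outside the closure of $\tilde Q$. This is a half with $\partial\tilde B\supset\partial B$, so $W(\tilde B,S)$ is bounded. As $B\cap\tilde B=Q$, the intersection of the two wedges is the domain of dependence of $S\cap\pr^{-1}Q$. These sets shrink to $y$ as $Q$ shrinks.

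(b) Let $C_i\subset W_i$, $i=1,2$, with bounded wedges $W_i$. Write $W_i=M\setminus J(Z_i)$, where $Z_i$ is a closed subset of a Cauchy surface. Choose $T$ with $t<T$ on $W_1\cup W_2$, and put
\[
F^\pm\doteq\big(J^\pm(C_1)\cap J^\pm(C_2)\big)\cup\bigcup_{i=1,2}\big(J^\pm(C_i)\cap J^\pm(Z_i)\big).
\]
The closed future set $F\doteq F^+\cup\{t\ge T\}$ and the closed past set $F^-$ are disjoint. Indeed, $t<T$ on $F^-$, and a point of $F^+\cap F^-$ would yield a causal curve between $C_1$ and $C_2$, or between some $C_i$ and $Z_i$.

The open set $M_0\doteq M\setminus(F\cup F^-)$ is causally convex, hence globally hyperbolic. As $t$ is bounded below on $F$ and above on $F^-$, every inextendible causal curve meets $M_0$ in a nonempty interval. So $M_0$ is connected, and a smooth spacelike Cauchy surface $S$ of $M_0$, which exists by \cite{BeSa1}, is a Cauchy surface of $M$.

Since $S$ avoids $F^\pm$, the compact sets $A_i\doteq J(C_i)\cap S$ are disjoint. They also satisfy $A_i\subset W_i$. For a point of $A_i\cap J^\pm(C_i)$ is not in $J^\pm(Z_i)$, by the definition of $F^\pm$, and it is not in $J^\mp(Z_i)$, since $C_i\subset W_i$. Thus $\pr\,A_i$ is a compact subset of a half, and its measure is less than $\frac12$.

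Let $y\in S_T$ and suppose that $I^-(y)\cap S\subset A_1\cup A_2$. The closure of this set is $J^-(y)\cap S$, as one sees by moving a point of the latter slightly along a causal curve towards $y$ and projecting back to $S$. This closure is connected, so it lies in one $A_i$. Every inextendible causal curve through $y$ then meets $W_i$ and hence misses $Z_i$. So $y\in W_i$, contrary to the choice of $T$.

Lemma~\ref{dense} therefore applies with $A=A_1\cup A_2$. By Lemma~\ref{halves} there is a half $B$ with $\pr\,A_1\subset B$, $\pr\,A_2\subset B'$ and $\pr\,X\subset\partial B$. The wedge $W(B,S)$ is bounded and contains $C_1$, and its complement contains $C_2$.

(c) Choose $a<s_1<s_2<b$. Apply Lemma~\ref{dense}, with $A=\emptyset$, to $S_{s_2}$ and $T=b$, and apply its time reverse to $S_{s_1}$ and $T=a$. Let $B$ be a half whose boundary contains the projections of both discrete sets. For $s_1<s<s_2$ the edge $E$ of $W(B,S_s)$ satisfies $J(E)\supset\{t\le a\}\cup\{t\ge b\}$. The claim follows from Lemma~\ref{basic}(a).
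\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar} H.~Araki, A lattice of von Neumann algebras associated with the quantum theory of a free Bose field, J. Math. Phys. {\bf 4} (1963), 1343--1362.
\bibitem{BeSa1} A.N.~Bernal and M.~S\'anchez, On smooth Cauchy hypersurfaces and Geroch's splitting theorem, Commun. Math. Phys. {\bf 243} (2003), 461--470.
\bibitem{BeSa2} A.N.~Bernal and M.~S\'anchez, Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes, Commun. Math. Phys. {\bf 257} (2005), 43--50.
\bibitem{BW} J.J.~Bisognano and E.H.~Wichmann, On the duality condition for a Hermitian scalar field, J. Math. Phys. {\bf 16} (1975), 985--1007.
\bibitem{BB} H.-J.~Borchers and D.~Buchholz, Global properties of vacuum states in de Sitter space, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 70} (1999), 23--40.
\bibitem{BGL} R.~Brunetti, D.~Guido and R.~Longo, Modular localization and Wigner particles, Rev. Math. Phys. {\bf 14} (2002), 759--785.
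\bibitem{BDFS} D.~Buchholz, O.~Dreyer, M.~Florig and S.J.~Summers, Geometric modular action and spacetime symmetry groups, Rev. Math. Phys. {\bf 12} (2000), 475--560.
\bibitem{BMS} D.~Buchholz, J.~Mund and S.J.~Summers, Transplantation of local nets and geometric modular action on Robertson--Walker space--times, arXiv:hep-th/0011237.
\bibitem{BMS2} D.~Buchholz, J.~Mund and S.J.~Summers, Covariant and quasi-covariant quantum dynamics in Robertson--Walker space--times, arXiv:hep-th/0207057.
\bibitem{BS} D.~Buchholz and S.J.~Summers, An algebraic characterization of vacuum states in Minkowski space, Commun. Math. Phys. {\bf 155} (1993), 449--458.
\bibitem{EO} J.-P.~Eckmann and K.~Osterwalder, An application of Tomita's theory of modular Hilbert algebras: duality for free Bose fields, J. Funct. Anal. {\bf 13} (1973), 1--12.
\bibitem{FNO} J.~Frahm, K.-H.~Neeb and G.~\'Olafsson, Nets of standard subspaces on non-compactly causal symmetric spaces, arXiv:2303.10065.
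\bibitem{MN} V.~Morinelli and K.-H.~Neeb, From local nets to Euler elements, arXiv:2312.12182.
\bibitem{Ol} G.I.~Olshanski, Unitary representations of infinite-dimensional pairs $(G,K)$ and the formalism of R.~Howe, in: {\it Representation of Lie Groups and Related Topics}, Gordon and Breach, 1990.
\bibitem{ON} B.~O'Neill, {\it Semi-Riemannian Geometry}, Academic Press, 1983.
\bibitem{Re} K.-H.~Rehren, Algebraic holography, Ann. Henri Poincar\'e {\bf 1} (2000), 607--623.
\bibitem{Ta} M.~Takesaki, Conditional expectations in von Neumann algebras, J. Funct. Anal. {\bf 9} (1972), 306--321.
\end{thebibliography}

\end{document}
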